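# Periods of commutative rings: odd periods collapse and every even period occurs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All rings are commutative. We write f.g. for finitely generated and f.p. for finitely presented. A module $M$ is *$n$-periodic* if there is an exact sequence
$$0\to M\to P_n\to\cdots\to P_1\to M\to0$$
with all $P_i$ projective. A ring is *$n$-semiregular* if every f.p. module is $n$-periodic. It is *semiregular* if it is coherent and self FP-injective. It is *arithmetical* if it is locally a *valuation ring*, meaning a ring whose ideals form a chain.

**Known results.** Bennis and Couchot [BC, Question 3] ask which rings are $n$-semiregular. Their main theorems treat $n=1$ and $n=2$.

* $R$ is 1-semiregular if and only if it is coherent and every $R_{\mathfrak m}$ has length at most 2 [BC, Theorem 2.1].
* They characterize 2-semiregular rings as the arithmetical semiregular rings in which each $(0:r)$ has two generators satisfying certain explicit equations [BC, Theorem 4.1].

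The Noetherian cases go back to [BMO] and [BHW]. For $n\ge3$, the Noetherian case can be deduced from the classical theory of Poincaré series [Av], but I know of no earlier classification beyond it. Individual modules can have any period, even over Artinian Gorenstein rings [GP].

**New results.** The first theorem answers the question for all odd $n$, with no restriction on the ring.

**Theorem A.** *Let $n$ be odd. A ring $R$ is $n$-semiregular if and only if it is 1-semiregular. If $2$ is a unit, it suffices that each f.p. cyclic module has some odd period, which may depend on the module.*

For a f.g. ideal $J$, put $L_J=J\otimes_R(0:J)$.

**Theorem B.** *For $m\ge1$, the following are equivalent.*

1. *$R$ is semiregular and $L_J^{\otimes m}$ is cyclic for every f.g. ideal $J$.*
2. *$R$ is $2m$-semiregular and arithmetical.*
3. *$R$ is $2m$-semiregular and, for each maximal ideal $\mathfrak m$, either $R_{\mathfrak m}$ is a field or $\operatorname{Sym}^2\mathfrak m\to\mathfrak m^2$ is not injective.*

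*In a $2m$-semiregular ring, the condition on $\mathfrak m$ in (3) is automatic if $m=1$, or if $\mathfrak mR_{\mathfrak m}$ is f.g., or if some nonzero nonunit of $R_{\mathfrak m}$ has principal annihilator.*

**Theorem C.** *For every $m\ge1$ there is a ring that is $n$-semiregular exactly when $2m\mid n$. Consequently, the possible values of the least $n$ for which a ring is $n$-semiregular are exactly $1,2,4,6,8,\dots$.*

Corollary D in §7 also answers Questions 1 and 2 of [BC] for all $n$. The proofs do not use [BC, Theorem 4.1].

One case remains open: I do not know whether a non-arithmetical $n$-semiregular ring exists for some even $n\ge4$. By Theorem B, it would have a localization whose maximal ideal is not f.g. and satisfies $\operatorname{Sym}^2\mathfrak m\cong\mathfrak m^2$.

**Methods.** The rank argument in §3 is in the spirit of cohomological length functions [Kr], and the use of derivations follows Gulliksen (see [Av, §6]). Theorem A rests on trace identities in complete resolutions. Residue characteristic 2 also needs a Poincaré duality of Avramov–Golod type and Steenrod's construction on a tensor square.

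## 2. Preliminaries

By [Ma] and [BC, Proposition 1.1], each of the following is equivalent to semiregularity:

* every f.p. module embeds in a free module;
* every f.p. cyclic module embeds in a free module;
* $R$ is coherent and $(0:(0:J))=J$ for every f.g. ideal $J$.

Thus $n$-semiregular rings are semiregular. Both properties pass to localizations.

Let $R$ be semiregular. Then $M^*=\operatorname{Hom}(M,R)$ is an exact duality on f.p. modules, and these form a Frobenius category. The stable category is triangulated, and the syzygy functor $\Omega$ is an autoequivalence. The stable Hom modules $\underline{\operatorname{Hom}}(M,N)$ are f.p. and commute with localization. A stable map is invertible if and only if it is locally invertible.

A f.p. module $M$ is $n$-periodic if and only if $\Omega^nM\cong M$ stably. One direction is Schanuel's lemma. The other holds because f.g. projective submodules of f.p. modules split off.

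**Local notation.** In the rest of this section and in §§3–5, $(R,\mathfrak m,k)$ is local, semiregular and not a field. Let $\mathcal I$ be the set of nonzero proper f.g. ideals. It is closed under sums and annihilators. It is closed under finite intersections because $(0:I\cap J)=(0:I)+(0:J)$. In particular, any two nonzero ideals meet, so
$$\mathfrak m^2=0\ \Longrightarrow\ R\text{ has length }2.\tag{2.1}$$

Call a f.p. module *reduced* if it has no nonzero free summand. Such an $M$ has a *minimal complete resolution* $F$, unique up to isomorphism. This is an exact complex of finite free modules, with exact dual, such that $\partial F\subseteq\mathfrak mF$ and $\operatorname{coker}\partial_1=M$. Put
$$T_i(M)=H_i(F\otimes k),\qquad \beta_i(M)=\dim_kT_i(M)=\operatorname{rank}F_i.$$
The $T_i$ are homological functors on the stable category, with natural isomorphisms
$$T_i(\Omega M)\cong T_{i+1}(M),\qquad T_i(M^*)\cong\operatorname{Hom}_k(T_{-1-i}(M),k).$$
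For reduced $M$ and $i\ge0$, we have $T_i(M)=\operatorname{Tor}_i(M,k)$. Hence
$$\mathcal H_i:=\operatorname{Tor}_i^R(k,k)=\varinjlim_{I\in\mathcal I}T_i(R/I).$$

For a homogeneous endomorphism $\phi$ of $F$, write $\phi_i=\phi|_{F_i}$. Call $\phi$ a *cycle* if the graded commutator $[\partial,\phi]$ vanishes. Exactness of $F$ and $F^*$ gives the usual extension principle.

**(E)** If $\psi$ is a cycle and $\phi_{i-1},\phi_i$ solve $[\partial,\phi]=\psi$ on $F_i$, they extend to a solution on $F$. In particular, a cycle sending one $F_i$ into $\partial F$ is null-homotopic.

We write $\simeq$ for homotopy. By minimality, homotopic maps are congruent modulo $\mathfrak m$.

Every quotient ring of $R$ has a *Tate resolution* [Ta], [Av, §6]. This is a free resolution which is a strictly graded-commutative DG algebra with divided powers, obtained by adjoining possibly infinitely many variables. Fix a Tate resolution $Y\to k$ with $Y_0=R$.

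## 3. Natural periods

In this section $R$ is $n$-semiregular, with $n$ arbitrary. Define the subgroup
$$\Pi=\{j\in\mathbb Z: T_j\cong T_0\text{ as functors}\}.$$
The projections $R/I\to R/I'$ induce isomorphisms on $T_0$. Therefore
$$T_j(R/I)\xrightarrow{\ \sim\ }\mathcal H_j\cong k\qquad(0<j\in\Pi,\ I\in\mathcal I).\tag{3.1}$$

**Lemma 3.1.**

(a) *Every natural endomorphism of $T_i$ is a scalar.*

(b) *If $j\ge1$ and $T_j(R/I)\to\mathcal H_j$ is nonzero for all $I\in\mathcal I$, then $j\in\Pi$.*

(c) *Either $n\in\Pi$ or $2\in\Pi$. In particular, $2n\in\Pi$.*

*Proof.* If $M$ is reduced and $0\ne x\in M$, then $\operatorname{ann}x\in\mathcal I$, since a copy of $R$ in $M$ would split off. So every element of $T_0(M)$ comes from some $T_0(R/I)$.

(a) Shifting, assume $i=0$. The endomorphism acts on each $T_0(R/I)=k$ by a scalar. The projections show that this scalar is independent of $I$. Now use the preceding observation.

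(b) The images of the $T_j(R/I)$ form a downward directed family of nonzero finite-dimensional subspaces of $\mathcal H_j$. So they contain a common element $u\neq0$. Choose $\theta\in\operatorname{Ext}^j(k,k)=\operatorname{Hom}_k(\mathcal H_j,k)$ with $\theta(u)=1$.

The class $\theta$ induces a natural map $T_j\to T_0$. It is onto for each $R/I$, and hence for every module. Applying this to $\Omega^iM$ gives $\beta_{i+j}(M)\ge\beta_i(M)$ for all $i$. Periodicity forces equality, so the map is an isomorphism.

(c) Let $f:M\to N$ have cone $L$, and let $r_i$ be the rank of $T_i(f)$. Then
$$r_i+r_{i-1}=\beta_i(N)+\beta_{i-1}(M)-\beta_i(L)$$
is $n$-periodic. Hence $r_{i+n}-r_i=(-1)^i(r_n-r_0)$.

Suppose $n\notin\Pi$. By (b), there are $I_0\subseteq I_1$ in $\mathcal I$ such that $T_n(R/I_0)\to T_n(R/I_1)$ is zero. For $I\subseteq I_0$ and $I'\supseteq I_1$ in $\mathcal I$, the projection $R/I\to R/I'$ has $r_0=1$ and $r_n=0$. Thus $r_2=r_{n+2}+1>0$.

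As $T_2(R/I)$ is finite-dimensional, its map to $\mathcal H_2$ is nonzero. This holds for all $I\subseteq I_0$, hence for all $I\in\mathcal I$. By (b), $2\in\Pi$. ∎

We have $\mathcal H_2=\ker(\mathfrak m\otimes\mathfrak m\to\mathfrak m)$, and $\mathcal H_1\mathcal H_1$ is spanned by the elements $x\otimes y-y\otimes x$. Thus
$$\mathcal H_2/\mathcal H_1\mathcal H_1\cong\ker(\operatorname{Sym}^2\mathfrak m\to\mathfrak m^2).\tag{3.2}$$

**Proposition 3.2.** *The following are equivalent, and they hold if $\mathfrak m$ is f.g.*

(a) *$R$ is a valuation ring.*

(b) *Some nonzero $c\in\mathfrak m$ has principal annihilator.*

(c) *$\mathcal H_2\ne\mathcal H_1\mathcal H_1$.*

(d) *$2\in\Pi$.*

*Proof.* (a)⇒(b) follows from coherence.

(b)⇒(c). Let $(0:c)=(w)$, so that $(0:w)=(c)$. The Tate algebra $R\langle X,U\mid\partial X=c,\ \partial U=wX\rangle$ is the minimal resolution of $R/(c)$. Map it to $Y$, preserving divided powers, and let $u\in Y_2\otimes k$ be the image of $U$. By (3.1), $u^{(j)}$ is not a boundary when $n\mid j$.

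Suppose $u=\sum_{i=1}^sx_iy_i+\partial z$ with $x_i,y_i$ of degree one. For $j>s$, the element $u^{(j)}$ is a sum of products of cycles with elements $(\partial z)^{(l)}$, $l\ge1$. These elements lift to cycles of $Y$, so they are boundaries. Hence $u^{(j)}$ is a boundary, a contradiction.

(c)⇒(d). Choose a cocycle $\lambda:Y_2\to k$ that is nonzero on $\mathcal H_2$ and zero on $\mathcal H_1\mathcal H_1$. It vanishes on $Y_1Y_1$, because $Y_1\otimes k$ consists of cycles.

It therefore lifts to a divided-power derivation $\theta:Y\to Y$ of degree $-2$ commuting with $\partial$. Indeed, lift $\lambda$ on the variables of degree 2. For a variable $x$ of higher degree, $\theta(\partial x)$ is inductively a boundary, and we take $\theta(x)$ to be a preimage.

Let $u\in Y_2\otimes k$ be a cycle with $\lambda(u)=1$. Then $\theta^{n-1}(u^{(n)})=u$. For any $I\in\mathcal I$, (3.1) lifts $[u^{(n)}]$ to some $v\in H_{2n}(Y/IY)$. Then $\theta^{n-1}v\in T_2(R/I)$ maps to $[u]\neq0$. Apply Lemma 3.1(b).

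(d)⇒(a). Suppose $(a)$ and $(b)$ are incomparable. Then $a,b$ minimally generate $(a,b)$, and their module of relations is cyclic because $\beta_2(R/(a,b))=1$. So $(a)\cap(b)$ is principal, say equal to $(c)$, with $c\ne0$.

Since $\beta_2(R/(c))=1$, the ideal $(0:c)=(0:a)+(0:b)$ is principal. As $R$ is local, it equals one of the two summands. Taking annihilators makes $(a)$ and $(b)$ comparable, a contradiction.

Finally, suppose $x_1,\dots,x_r$ minimally generate $\mathfrak m$. Let $K^i$ be the Koszul complex on $x_1,\dots,x_i$. We have $H_1(K^1)=(0:x_1)\neq0$, and $H_1(K^i)/x_{i+1}H_1(K^i)$ embeds in $H_1(K^{i+1})$. Coherence and Nakayama's lemma give $\mathcal H_2/\mathcal H_1\mathcal H_1\cong H_1(K^r)\otimes k\ne0$. ∎

## 4. Trace identities

In this section $R$ is local and semiregular, and $n\ge3$ is odd. For a reduced $n$-periodic module $M$ with minimal complete resolution $F$, put
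$$C(M)=(F_{n-1}\to\cdots\to F_0),\qquad \chi(M)=\sum_{i=0}^{n-1}(-1)^i\beta_i(M).$$
If $0\ne c\in\mathfrak m$ and $R/(c)$ is $n$-periodic, then so is $cR=\Omega(R/(c))$. Telescoping gives
$$\chi(R/(c))+\chi(cR)=\beta_0(R/(c))+\beta_n(R/(c))=2.\tag{4.1}$$

**Lemma 4.1.** *Every $x\in(\operatorname{ann}M)^2$ is null-homotopic on $C(M)$, and*
$$\chi(M)x=0,\qquad \binom{\chi(M)}2x^2=0.$$

*Proof.* The first claim follows from the triangle $M[n-1]\to C(M)\to M$ in the derived category. Write $x=\partial h+h\partial$. Over $R[[t]]$ we have
$$(1+th\partial)(1+t\partial h)=1+tx,\qquad \det(1+t\partial_{i+1}h_i)=\det(1+th_i\partial_{i+1}).$$
The alternating product of determinants gives $(1+tx)^{\chi(M)}=1$. Compare coefficients. ∎

**Proposition 4.2.** *Let $0\neq c\in\mathfrak m$ and $\omega=(0:c)$. If $R/(c)$ is $n$-periodic and $\omega^2=0$, then $c^2=0$.*

*Proof.* Suppose $c^2\neq0$. Let $S=R/(c)$ and let $F$ be its $n$-periodic minimal complete resolution, with $F_0=F_1=R$ and $\partial_1=c$. The entries of $\partial_0$ and $\partial_2$ lie in $\omega\subseteq(0:\omega)=(c)$. Congruences below are modulo $\mathfrak m$.

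*Step 1: an operator.* By (E), choose $h$ of degree 1 with
$$[\partial,h]=c,\qquad h_0=1,\qquad h_1=0,$$
and a cycle $z$ of degree $-1$ with
$$z_1=1,\qquad cz_0=-\partial_0,\qquad cz_2=-\partial_2.$$
Since $c\notin\omega$, we have $z_0\equiv0$ and $z_2\equiv0$.

By (E), the translate of $z$ by $n$ is homotopic to $uz$ for some $u\in R$. Its component on $F_{n+1}$ is $1$, so $u$ is a unit. Therefore $z_n\equiv0$ and $z_{n+2}\equiv0$.

The cycle $hz+zh$ is homotopic to its scalar component on $F_0$, so $hz+zh\equiv1$. Put $e=hz$. Then
$$e_0\equiv e_n\equiv0,\qquad e_1\equiv e_{n+1}\equiv1.\tag{4.2}$$

*Step 2: two traces.* On $\bar F=F\otimes S$, both $h$ and $e$ are cycles. The differentials $\bar\partial_0,\bar\partial_2,\bar\partial_n,\bar\partial_{n+2}$ vanish. So, for chain endomorphisms $\phi$ of $\bar F$, the sums
$$\sigma(\phi)=\sum_{i=0}^{n-1}(-1)^i\operatorname{tr}\phi_i,\qquad \sigma'(\phi)=\sum_{i=2}^{n+1}(-1)^i\operatorname{tr}\phi_i$$
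are homotopy invariant. Put $\alpha=\sigma(e)$ and $\alpha'=\sigma'(e)$. Since $n$ is odd, (4.2) gives $\alpha'-\alpha\equiv2$.

*Step 3: a tensor identity.* We claim that
$$\alpha\,s\otimes w=\alpha'\,w\otimes s\quad\text{in }\omega\otimes\omega\qquad(s,w\in\omega).\tag{4.3}$$
Fix $s$. Choose $f_0:F_0\to F_2$ with $\partial_2f_0=s$, and put $f_1=h_2f_0$. Then $\partial_3f_1=cf_0$, so these maps extend to a cycle $f$ of degree 2.

The cycle $hf-fh$ vanishes on $F_0$. The cycle $zf-fz$ sends $F_0$ into $\omega=\partial F_2$, because
$$c(z_2f_0-f_{-1}z_0)=-\partial_2f_0+f_{-1}\partial_0=0.$$
Both are null-homotopic by (E). Hence $fe\simeq ef$ on $\bar F$.

Let $\gamma:\omega\to S$ be linear. Identify $\omega$ with $\operatorname{coker}\partial_3$, and lift $\gamma$ to a cycle $g$ of degree $-2$. Then $gf\simeq\gamma(s)$ on $\bar F$. The map $fg$ induces $w\mapsto\gamma(w)s$ on $\omega$. By FP-injectivity this is multiplication by some $y\in R$, so $fg\simeq y$. Cyclicity of the trace gives
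$$\alpha\gamma(s)=\sigma(gfe)=\sigma'(feg)=\sigma'(efg)=\alpha'y\quad\text{in }S.$$
Multiplying by $w$ gives $\alpha\gamma(s)w=\alpha'\gamma(w)s$.

Since $\omega^*=S$, every linear form on $\omega\otimes\omega$ is $s\otimes w\mapsto\gamma(s)w$ for some $\gamma$. As $\omega\otimes\omega$ embeds in a free module, (4.3) follows.

*Step 4: the contradiction.* If $\operatorname{char}k\ne2$, take $s=w\notin\mathfrak m\omega$. Then (4.3) gives $w\otimes w=0$, which is impossible.

Suppose $\operatorname{char}k=2$, and write $\beta_i=\beta_i(S)$. Self-duality of $F$ about $\partial_1$ gives $\beta_i=\beta_{1-i}=\beta_{n+1-i}$. Hence $\chi(S)$ and $\beta_{(n+1)/2}$ have the same parity. They are even by Lemma 4.1, since $c^2\ne0$.

From $hz+zh\equiv1$ we get $\operatorname{tr}e_i+\operatorname{tr}e_{i+1}\equiv\beta_i$. Pairing $i$ with $n+1-i$ now gives
$$\alpha\equiv\beta_1+\beta_3+\cdots+\beta_{n-2}\equiv\beta_1=1.$$
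So (4.3) forces $\dim_k\omega/\mathfrak m\omega=1$. The differentials of $F$ then alternate between $c$ and a generator of $\omega$. Since $n$ is odd, $\omega=(c)$, contradicting $c^2\ne0$. ∎

**Corollary 4.3.** *If $\operatorname{char}k\neq2$ and each $R/(c)$ has some odd period, then $R$ has length 2.*

*Proof.* Let $0\ne c\in\mathfrak m$, and choose an odd period $n\ge3$ of $R/(c)$. One of the two terms on the left of (4.1) is a unit in $R$. By Lemma 4.1, either $c^2=0$ or $(0:c)^2=0$. Proposition 4.2 gives $c^2=0$ in both cases. Polarizing yields $\mathfrak m^2=0$, and (2.1) applies. ∎

## 5. Residue characteristic two

**Proposition 5.1.** *If $R$ is $n$-semiregular with $n$ odd and $\operatorname{char}k=2$, then $R$ is a valuation ring.*

Suppose it is not. By Lemma 3.1 and Proposition 3.2, we have $\Pi=d\mathbb Z$ with $d\mid n$ and $d=2l+1\ge3$. The next three lemmas are proved under this assumption.

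**Lemma 5.2.** *Let $0\neq c\in\mathfrak m$ and $S=R/(0:c)$. For $i,j\ge0$ with $i+j=2l$, the product*
$$\operatorname{Tor}_i(S,k)\times\operatorname{Tor}_j(S,k)\to\operatorname{Tor}_{2l}(S,k)\cong k$$
*is a perfect pairing.*

*Proof.* For reduced $M$, evaluation $M\otimes M^*\to\mathfrak m$ and multiplication in $Y$ give a natural pairing
$$T_i(M)\times T_j(M^*)\to H_{d-1}(\mathfrak mY)\cong\mathcal H_d\cong k.$$
The dual of $T_j(M^*)$ is naturally $T_{i-d}(M)\cong T_i(M)$. By Lemma 3.1(a), the pairing is thus given by a scalar $\epsilon_i$ independent of $M$. We show by induction that $\epsilon_i\neq0$.

For $i=0$, take $M=R/I$. Pairing with $1$ is the map $T_d(R/(0:I))\to\mathcal H_d$, which is nonzero by (3.1).

Suppose $i<2l$ and $\epsilon_i\ne0$. As $i+1\notin\Pi$, we can choose $I\in\mathcal I$ with $T_{i+1}(R/I)\to\mathcal H_{i+1}$ zero. Put $I'=(0:I)$, so that $I^*=R/I'$. The pairing for $M=I$ is nonzero. Hence there are $x\in Y_{i+1}$ and $y\in Y_j$ with
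$$\partial x\in IY,\qquad\partial y\in I'Y,\qquad[\partial x\cdot y]\ne0\ \text{ in }H_{d-1}(\mathfrak mY).$$
The class $[\partial(xy)]$ corresponds to $[x][y]\in\mathcal H_d$, which is zero by the choice of $I$. Thus $[x\,\partial y]\ne0$. This is a value of the pairing for $M=R/I$ in degree $i+1$, so $\epsilon_{i+1}\neq0$.

For $M=S$ we have $S^*=cR\cong S$, and the pairing factors through the product into $T_{2l}(S)=T_d(R/(c))\cong k$. ∎

**Lemma 5.3.** *Every $c\in\mathfrak m$ satisfies $c^4=0$.*

*Proof.* Let $c\neq0$, $\omega=(0:c)$ and $\chi=\chi(cR)$. If $\chi\not\equiv2\pmod4$, then $4\nmid\chi(R/(c))$ by (4.1), and Lemma 4.1 gives $c^4=0$.

Assume $\chi\equiv2\pmod4$. We prove $\omega\subseteq(c)$. Then $\omega^2=0$, and Proposition 4.2 finishes the proof.

Let $F$ be the minimal complete resolution of $R/(c)$. The modules $G_i=F_{i+1}$, $i\ge0$, form the minimal resolution of $S=R/\omega$. Write $g_i=\operatorname{rank}G_i$. The Betti numbers are $d$-periodic and $n/d$ is odd, so $\chi=\sum_{i=0}^{2l}(-1)^ig_i$.

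The map $\partial_{d+1}:F_{d+1}\to F_d$ is a scalar $c'$. We first check that $c'\in(c)$. By (E), choose $h'$ with $[\partial,h']=c'$ and $h'_d=1$. Taking the alternating sum of traces on $F_1,\dots,F_d$ gives $\chi c'=ch'_0+c'$. Since $\chi-1$ is a unit, $c'\in(c)$.

Put $\bar R=R/(c)$ and $\bar G=G\otimes\bar R$. Take a Tate resolution $A$ of $S$ and comparison maps $G\to A\to G$. Let $\varepsilon$ be the composite $A_{2l}\to G_{2l}=R\to\bar R$. Then $\varepsilon\partial=0$, because $c'\in(c)$.

Suppressing the map $G\to A$ from the notation, define $\mu(x,y)=\varepsilon(xy)$ on $\bar G_i\times\bar G_{2l-i}$. By Lemma 5.2 these pairings are perfect. In particular, $g_i=g_{2l-i}$.

Fix $b\in\omega$ and $t\in A_1$ with $\partial t=b$. For $0\le i\le l$, define $h:\bar G_i\to\bar G_{i+1}$ by $\mu(hx,y)=\varepsilon(txy)$. The Leibniz rule and $\varepsilon\partial=0$ give $\partial h+h\partial=b$ in these degrees. Taking traces successively,
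$$\operatorname{tr}(h\partial\mid\bar G_l)=b\sum_{i<l}(-1)^{l-1-i}g_i.\tag{5.1}$$

We compute this trace in a second way. For $x,y\in\bar G_l$, put $P(x,y)=\mu(h\partial x,y)=\varepsilon(t\,\partial x\,y)$. The identity $\varepsilon\partial(txy)=0$ reads
$$P(x,y)+(-1)^lP(y,x)=b\mu(x,y).$$
The form $\mu$ on $\bar G_l$ is alternating modulo $\mathfrak m$, since $x^2=0$ for $l$ odd and $x^2=2x^{(2)}$ for $l$ even. So $\bar G_l$ is an orthogonal sum of planes, each with a basis $x,y$ such that $\mu(x,y)=1$. Each plane contributes $b$ to the trace:

* If $l$ is odd, its contribution is $P(x,y)-P(y,x)=b$.
* If $l$ is even, lift $x,y$ to $G_l$ and put $p=\varepsilon(x^{(2)})$, $q=\varepsilon(y^{(2)})$. Then $\mu(x,x)=2p$ and $\mu(y,y)=2q$. From $\varepsilon\partial(tx^{(2)})=0$ we get $P(x,x)=bp$, and likewise $P(y,y)=bq$. The contribution is
$$\frac{P(x,y)+P(y,x)-2qP(x,x)-2pP(y,y)}{1-4pq}=b.$$

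So the trace is $(g_l/2)b$. Comparing with (5.1) and using $g_i=g_{2l-i}$ gives $(\chi/2)b=0$ in $\bar R$. The integer $\chi/2$ is odd, so $b\in(c)$. ∎

Let $\mathfrak q$ be the ideal generated by the squares of elements of $\mathfrak m$.

**Lemma 5.4.** *There is a f.g. ideal $I_0\subseteq\mathfrak m$ containing $2$ with $\mathfrak m^{4n-2}\subseteq I_0+\mathfrak q$.*

*Proof. Step 1: every $\mathcal H_j$ is finite-dimensional.* The algebra $\mathcal H$ is a connected graded Hopf algebra. This is Assmus's theorem [As] for Noetherian local rings, and it follows in general by writing $R$ as a directed union of Noetherian local subrings.

Suppose $j$ is least with $\mathcal H_j$ infinite-dimensional. Choose $x_1,x_2,\ldots\in\mathcal H_j$ independent modulo decomposables, and dual functionals $\lambda_i$ vanishing on decomposables. With $\Delta$ the coproduct, the maps $(\lambda_i\otimes1)\Delta$ are derivations sending $x_r$ to $\delta_{ir}$. So the products of $n$ distinct $x_r$ are independent in $\mathcal H_{nj}$. This contradicts (3.1).

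*Step 2: a system of linear forms.* Let $N=2n-2$ and $Z=Y\otimes Y$, and let $\tau$ be the signed interchange of factors. We construct $I_0$ and, with $B=R/(I_0+\mathfrak q)$, linear maps $\phi_j:Z_j\to B$ such that $\phi_0(1\otimes1)=1$ and
$$\phi_j(1+\tau)=\phi_{j-1}\partial,\qquad\phi_j(Z_j)\subseteq\mathfrak mB\qquad(1\le j\le N).\tag{5.2}$$
Start with $I_0=(2)$ and argue by induction, enlarging $I_0$ when needed.

The map $\psi=\phi_{j-1}\partial$ is $\tau$-invariant and has values in $\mathfrak mB$. A tensor basis of $Z_j$ is permuted by $\tau$ up to sign. Hence $\phi_j$ exists if $j$ is odd. For $j=2i$, it exists provided that $Q(x)=\psi(x\otimes x)$ vanishes on $Y_i$. By (5.2),
$$Q(x)=\phi_{2i-2}(\partial x\otimes\partial x).$$
For $i=1$, this is $(\partial x)^2=0$ in $B$.

Let $i\ge2$. Regard $\mathfrak mB$ as a $k$-vector space through $r\mapsto r^2$. Then $Q$ is a linear map $Y_i\otimes k\to\mathfrak mB$ vanishing on boundaries. By Step 1, we can add finitely many elements of $\mathfrak m$ to $I_0$ so that $Q$ vanishes on all cycles. Then $Q=Q'\partial$ for a linear map $Q':Y_{i-1}\otimes k\to\mathfrak mB$.

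Let $\delta$ be the bilinear form on $Y_{i-1}$ that is diagonal in a chosen basis and satisfies $\delta(y\otimes y)=Q'(y)$. Extend it by zero to $Z_{2i-2}$. Since $\delta(1+\tau)=0$, we may replace $\phi_{2i-2}$ by $\phi_{2i-2}+\delta$ and choose $\phi_{2i-1}$ again. The new $Q$ is zero, so $\phi_{2i}$ exists.

*Step 3: conclusion.* Let $I\in\mathcal I$ and $C=C(R/I)$. Pull the $\phi_j$ back to $C\otimes C$, using a chain map $C\to Y$ that is the identity in degree zero. Let $b_0,\dots,b_N\in I^2$. By Lemma 4.1 they annihilate $H(C\otimes C)$.

Put $y_0=1\otimes1$. Given a cycle $y_j$ of degree $j$ with $\tau y_j=(-1)^jy_j$, choose $x$ with $\partial x=b_jy_j$, and put $y_{j+1}=x-(-1)^j\tau x$. This is a cycle with $\tau y_{j+1}=(-1)^{j+1}y_{j+1}$. For $j<N$, (5.2) gives $\phi_{j+1}(y_{j+1})=b_j\phi_j(y_j)$.

Since $C\otimes C$ vanishes above degree $N$, we have $b_Ny_N=0$. Hence $b_0\cdots b_N=0$ in $B$. So $I^{4n-2}\subseteq I_0+\mathfrak q$ for every $I\in\mathcal I$, and $I_0$ does not depend on $I$. ∎

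*Proof of Proposition 5.1.* Put $r=4n-2$. The ideal $\mathfrak q^r$ is generated by squares of elements of $\mathfrak m^r\subseteq I_0+\mathfrak q$. These squares lie in $I_0$, by Lemma 5.3 and because $2\in I_0$. Hence $\mathfrak m^{r^2}\subseteq I_0$.

The ideal $I_0$ is f.g. and nil, so $\mathfrak m$ is nilpotent. Thus $\mathfrak m=(0:s)$ for some $s\neq0$, and $\mathfrak m$ is f.g. by coherence. By Proposition 3.2, $R$ is a valuation ring, a contradiction. ∎

**Proof of Theorem A.** Under either periodicity hypothesis, the ring is semiregular, hence coherent, and the hypothesis passes to localizations. By [BC, Theorem 2.1], it suffices to show that each localization at a maximal ideal has length at most 2. So assume $R$ is local and not a field.

If $\operatorname{char}k\ne2$, use Corollary 4.3. Otherwise $R$ is a valuation ring by Proposition 5.1. For $0\ne c\in\mathfrak m$, the resolution of $R/(c)$ alternates between $c$ and a generator of $(0:c)$. Odd periodicity gives $(0:c)=(c)$. As the ideals form a chain, $\mathfrak m^2=0$, and (2.1) applies.

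Conversely, a 1-periodic module is $n$-periodic for every $n$. ∎

## 6. Even periods

Call a stable map $\phi:G\to\Omega^jG$ *central* if $\phi f=\Omega^j(f)\phi$ for all stable endomorphisms $f$ of $G$.

**Lemma 6.1.** *Over a semiregular valuation ring, every f.p. module $G$ has a central isomorphism $G\to\Omega^{2m}G$.*

*Proof.* A f.p. module over a valuation ring is a finite direct sum of cyclically presented modules [Wa]. Discarding free summands, write $G=\bigoplus_{i=1}^sR/(a_i)$, where the $a_i$ are nonzero nonunits and $a_{i+1}=u_ia_i$.

In a valuation ring, $((ua):a)=(u)$ whenever $ua\ne0$. Choose $b_s$ generating $(0:a_s)$, and put $b_i=u_ib_{i+1}$. Descending induction gives $(0:b_i)=((a_{i+1}):u_i)=(a_i)$. So $R/(a_i)$ has a complete resolution alternating between $a_i$ and $b_i$.

Every map between summands is a scalar multiple of a composite of identity maps, projections $R/(a_{i+1})\to R/(a_i)$, and multiplications $u_i:R/(a_i)\to R/(a_{i+1})$. The last two kinds lift to the chain maps $(\ldots,1,u_i,1,u_i,\ldots)$ and $(\ldots,u_i,1,u_i,1,\ldots)$. These commute with the shift by $2m$, which is therefore central. ∎

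**Proof of Theorem B.** All three conditions imply that $R$ is semiregular, so assume this. Let $S=R/J$ with $J$ f.g., and choose an exact sequence $0\to N\to R^r\to J\to0$. Then $N=\Omega^2S$ and $(0:J)R^r\subseteq N$. Therefore
$$\underline{\operatorname{Hom}}(S,\Omega^2S)=\frac{(0:_NJ)}{(0:J)N}=\frac{(0:J)R^r}{(0:J)N}\cong L_J.\tag{6.1}$$

Suppose $R$ is arithmetical. Locally, $\Omega^2S\cong S$ stably, and $\underline{\operatorname{End}}(S)$ is a quotient of $R$. Checking locally shows that composition gives an isomorphism
$$L_J^{\otimes m}\cong\underline{\operatorname{Hom}}(S,\Omega^{2m}S),\tag{6.2}$$
and that an element generates this module if and only if it is a stable isomorphism. This proves (2)⇒(1).

(1)⇒(2). Over a local ring, minimal numbers of generators multiply under tensor product. If $J_{\mathfrak m}$ is nonzero and proper, then $(0:J)_{\mathfrak m}\neq0$, so (1) forces $J_{\mathfrak m}$ to be principal. Thus $R$ is arithmetical.

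Let $M$ be f.p. The ideal $J=\operatorname{ann}\underline{\operatorname{End}}(M)$ is f.g. by coherence. Put $S=R/J$ and $G=M\oplus S$. Let $Z$ be the module of central maps $G\to\Omega^{2m}G$. Its formation commutes with localization, because $\underline{\operatorname{End}}(G)$ is a f.g. module.

Central maps preserve both summands. The restriction map $Z\to\underline{\operatorname{Hom}}(S,\Omega^{2m}S)$ is locally onto by Lemma 6.1, and hence onto. By (1) and (6.2), some $\phi\in Z$ restricts to an isomorphism on $S$.

We check locally that $\phi$ is also an isomorphism on $M$. Assume $R$ is local and $M$ is not free. Stably, $M=\bigoplus_{i\ge1}R/(a_i)$ with nonzero nonunits $a_i$. The ideal $J=(a_0)$ is proper and contains $\bigcap_{i\ge1}(a_i)\ne0$.

Let $\eta$ be a central isomorphism from Lemma 6.1. The central endomorphism $\eta^{-1}\phi$ acts on each $R/(a_i)$ by a scalar $z_i$, and $z_0$ is a unit. There is a projection between $R/(a_0)$ and $R/(a_i)$ in one direction or the other. It commutes stably with $\eta^{-1}\phi$, so applying $T_0$ gives $z_i\equiv z_0\pmod{\mathfrak m}$. Thus every $z_i$ is a unit, and $\phi$ is invertible. This proves (2).

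The equivalence (2)⇔(3) follows from Proposition 3.2 and (3.2), since the kernel of $\operatorname{Sym}^2\mathfrak m\to\mathfrak m^2$ is supported at $\mathfrak m$. The same proposition gives the last two sufficient conditions in the theorem. Finally, if $R$ is 2-semiregular, then (6.1) shows that $L_J\cong\underline{\operatorname{End}}(R/J)$ is cyclic, so (1) holds with $m=1$. ∎

## 7. Examples and a corollary

**Proof of Theorem C.** Every abelian group is the class group of a Dedekind domain [Cl]. Choose a Dedekind domain $D_0$, not a field, with an ideal $\mathfrak c$ whose class has order $m$. Let $K$ be its fraction field. The standard $D+M$ construction gives a Prüfer domain
$$D=D_0+xK[[x]].$$
Put $\mathfrak a=x^2\mathfrak cD$ and $R=D/\mathfrak a$. Then $R$ is coherent and arithmetical.

A f.g. ideal of $R$ has the form $J=\mathfrak b/\mathfrak a$ with $\mathfrak b$ invertible, and $(0:J)=\mathfrak a\mathfrak b^{-1}/\mathfrak a$. Hence $(0:(0:J))=J$, so $R$ is semiregular. Moreover,
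$$L_J\cong\mathfrak a\otimes_DD/(\mathfrak b+\mathfrak a\mathfrak b^{-1}).$$
If $m\mid j$, then $\mathfrak a^j$ is principal, so every $L_J^{\otimes j}$ is cyclic. Conversely, for $\mathfrak b=xD$ we have $L_J\otimes_RD_0\cong\mathfrak c$. So cyclicity of $L_J^{\otimes j}$ forces $m\mid j$.

By Theorem B, $R$ is $2j$-semiregular exactly when $m\mid j$. Since $R$ maps onto $D_0$, it has positive Krull dimension, and Theorem A excludes odd periods. The last assertion of Theorem C follows from Theorem A, as fields have period 1. ∎

**Corollary D.** *For $n\ge1$, the following are equivalent.*

1. *Every $R$-module is $n$-periodic.*
2. *Every f.g. $R$-module is $n$-periodic.*
3. *$R$ is an Artinian principal ideal ring, whose radical has square zero if $n$ is odd.*

*Proof.* Clearly (1) implies (2). Under (2), $R$ is semiregular, and each $R/I$ embeds in a finite free module. By coherence, $R$ is Noetherian. Being self-injective, it is Artinian. Theorems A and B give (3).

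Under (3), every module is a direct sum of cyclic modules over the local factors, by Köthe's theorem. These modules are 2-periodic, and they are 1-periodic when the radical has square zero. ∎
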